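\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\textbf{How a free boundary meets a line of fast diffusion: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Caffarelli and Roquejoffre constructed travelling waves for two free boundary problems coupled to a line of fast diffusion. They showed that the free boundary reaches the line at an acute angle in the first model, and along a parabola in the second. We prove these results again, for both models at once, without blow-ups, Liouville theorems or monotonicity formulae at the line. The Lipschitz bound comes from one application of the maximum principle. The shape of the free boundary comes from the continuity of the gradient at the contact point, which rests on an integration by parts. The assumption that diffusion is at least as large on the line as below it turns out to be unnecessary.
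\end{abstract}

\section{Introduction}

\subsection{Model and question}
Fix positive constants $d,D,\mu,L$. The strip $\Sigma=\RR\times(-L,0)$ is called the field, and its upper side $\{y=0\}$ the road. In the \emph{two species model}, the unknowns are a speed $c>0$ and nonnegative functions $u(x)$, $v(x,y)$ such that
\begin{equation}\label{two}
\left\{
\begin{array}{rl}
-d\Delta v+cv_x=0&\hbox{in }\Sigma\cap\{v>0\},\\
|\nabla v|=1&\hbox{on }\Gamma:=\Sigma\cap\partial\{v>0\},\\
-Du''+cu'+\mu u-v=0&\hbox{on }\{y=0\},\\
v_y=\mu u-v&\hbox{on }\{y=0,\ v>0\},\\
v_y=0&\hbox{on }\{y=-L\},
\end{array}
\right.
\end{equation}
where $\mu u$ and $v$ tend to $1$ as $x\to-\infty$, and to $0$ as $x\to+\infty$. In the \emph{single species model} there is one function $u(x,y)\geq0$, with $u(-\infty,y)=1$, $u(+\infty,y)=0$ and
\begin{equation}\label{one}
\left\{
\begin{array}{rl}
-d\Delta u+cu_x=0&\hbox{in }\Sigma\cap\{u>0\},\\
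|\nabla u|=1&\hbox{on }\Gamma:=\Sigma\cap\partial\{u>0\},\\
-Du_{xx}+cu_x+u_y/\mu=0&\hbox{on }\{y=0\},\\
u_y=0&\hbox{on }\{y=-L\}.
\end{array}
\right.
\end{equation}
The problem is to construct solutions, and to describe $\Gamma$ where it reaches the road.

\subsection{Motivation}
Berestycki, Roquejoffre and Rossi \cite{BRR} introduced the road-field system to describe biological invasions accelerated by a transport line. In Coulon's simulations \cite{ACC}, the most advanced point of the front lies in the field, although the road drives the propagation. Caffarelli and Roquejoffre \cite{CR} accounted for this by means of \eqref{two} and \eqref{one}. These waves move to the left, and their free boundaries leave the road towards the left, so that the leading edge is in the field.

The proofs in \cite{CR} have two hard parts. One is the gradient bound for \eqref{one}, which is obtained by a series of arguments by contradiction in two different scalings, and requires $D\geq d$. The other is the study of the contact point. It is done separately for each model, through successive blow-ups, nondegeneracy, and rigidity theorems for global solutions, one of which uses the Alt--Caffarelli--Friedman formula. The sequel \cite{CR2}, set in the half plane, quotes this local analysis and keeps the condition $D\geq d$. A higher dimensional analogue, without drift and for solutions monotone in $y$, is treated in \cite{CRT}, again by rescaling. Our purpose is to replace both parts by short direct arguments.

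\subsection{Results}
We prove the four theorems of \cite{CR}, and keep their numbering. A constant is \emph{universal} if it depends only on $d$, $D$ and $\mu$.

\begin{thm}\label{t1}
Problem \eqref{two} has a solution with $c>0$, $u\in C^{1,1}(\RR)$, and $|\nabla v|$ universally bounded. The functions $u$ and $v$ are nonincreasing in $x$, with negative $x$-derivatives to the left of $\Gamma$. The free boundary is a graph $x=\varphi(y)$, where $\varphi$ is analytic on $[-L,0)$ and continuous on $[-L,0]$. After a translation, $\varphi(0)=0$, and $v(x,0)>0$ exactly when $x<0$.
\end{thm}

\begin{thm}\label{t2}
For such a solution, $\lambda:=\mu u(0)$ lies in $(0,1)$. Near the origin, $\Gamma$ is a graph $y=\psi(x)$, $x<0$, and
$$
\psi(x)=\frac{\sqrt{1-\lambda^2}}{\lambda}\,x+o(x)\quad\hbox{as }x\to0^-.
$$
\end{thm}

The corresponding statements for the single species model hold for all $d,D>0$.

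\begin{thm}\label{t3}
Problem \eqref{one} has a solution with $c>0$, $u(\cdot,0)\in C^{1,1}(\RR)$, and $|\nabla u|$ universally bounded. We have $u_x\leq0$, with strict inequality to the left of $\Gamma$. The free boundary is a graph $x=\varphi(y)$, where $\varphi$ is analytic on $[-L,0)$ and continuous on $[-L,0]$. After a translation, $\varphi(0)=0$, and $u(x,0)>0$ exactly when $x<0$. The equation on the road holds classically for $x\neq0$, hence in the sense of distributions on $\RR$.
\end{thm}

\begin{thm}\label{t4}
For such a solution, $\Gamma$ is near the origin a graph $y=\psi(x)$, $x<0$, and
$$
\psi(x)=-\frac{x^2}{2\mu D}+o(x^2)\quad\hbox{as }x\to0^-.
$$
\end{thm}

\noindent{\bf Remark 1.} {\it Theorems \ref{t3} and \ref{t4} are stated in \cite{CR} for $D\geq d$, and Remark 2 there asks whether this is needed. It is not.}

\smallskip
\noindent{\bf Remark 2.} {\it We have corrected two misprints in the arXiv version of \cite{CR}, both invisible when $\mu=1$. The term $\mu u$ in the third line of \eqref{two} appears there as $u/\mu$, which is incompatible with the limits at $-\infty$. The coefficient in Theorem \ref{t4} appears as $1/(2D)$.}

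\subsection{Discussion, organisation of the paper}
Theorems \ref{t2} and \ref{t4} follow in a few lines from one fact, Theorem \ref{corner}: \emph{the gradient has a limit at the contact point}. Indeed, the road fixes one component of this limit, and the free boundary condition fixes its length. The limit exists because, in the plane, $|D^2v|^2-(\Delta v)^2$ is a divergence whose flux through $\Gamma$ can be made to vanish. This gives $D^2v\in L^2$ near the contact point, however thin the positivity set may be, and the maximum principle does the rest. The parabolic scaling is never used.

The tools are classical. The gradient bound uses Modica's function \cite{Mo}; what we add is the computation on the road. At the contact point we use Bernstein's identity for the Hessian, the Courant--Lebesgue lemma \cite{Co}, and the logarithmic hodograph variables of free streamline theory \cite{BZ}. The complex gradient already appears in one of the rigidity theorems of \cite{CR}, and the Hessian energy in recent work on global solutions \cite{LZ}. For contact with a fixed boundary under Dirichlet or capillarity conditions, see \cite{CS} and \cite{FTV}.

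The plan of the construction is that of \cite{CR}, which follows \cite{BCN}. We also take from \cite{CR} the ideas of bounding the speed by a one-dimensional subsolution, of proving minimality by sliding, of bounding the length of $\Gamma$ by the total reaction, and of using the Hopf lemma in Lemma \ref{road}. Horizontal tangents are excluded essentially as in \cite{CR2}. All these steps are proved below. Apart from standard elliptic theory we quote two results, which \cite{CR} uses as well: the existence of semilinear waves (Theorem A), and the interior regularity of minimising free boundaries (Theorem B). Neither gives uniform estimates at the road, or any information on the contact point.

Section 2 contains the construction of the waves, and Section 3 the study of the contact point.

\section{The travelling wave in both models}
We first give the two models a common form. Set $k=c/d$, $A=D/d$, and
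$$
\begin{array}{llll}
\delta=1,&\sigma=\mu/d,&U=\mu u&\hbox{for \eqref{two}},\\
\delta=0,&\sigma=1/(\mu d),&U=u(\cdot,0),\ v=u&\hbox{for \eqref{one}}.
\end{array}
$$
Fix a smooth function $\beta$ on $[0,+\infty)$, positive on $(0,1)$ and zero elsewhere, with $\beta'(0)>0$ and $\int\beta=1/2$. Extend it by $0$ to $\RR$. For $0<\e\leq1/4$, let $f_\e(s)=\e^{-1}\beta(s/\e)$ and $F_\e(s)=\int_0^sf_\e$. Then
$$
0\leq2F_\e(s)\leq\un_{\{s>0\}},\qquad sf_\e(s)\leq C.
$$
The approximate problem is
\begin{equation}\label{app}
\left\{
\begin{array}{rl}
\Delta v=kv_x+f_\e(v)&\hbox{in }\Sigma,\\
AU''-kU'=\sigma v_y,\quad U=v+\delta v_y&\hbox{on }\{y=0\},\\
v_y=0&\hbox{on }\{y=-L\},
\end{array}
\right.
\end{equation}
where $U$ and $v$ tend, uniformly in $y$, to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$.

\medskip
\noindent{\bf Theorem A} (Dietrich \cite{Di}, Theorems 1 and 3, and Section 2.1). {\it For $\delta\in\{0,1\}$, Problem \eqref{app} has a solution $(k_\e,U_\e,v_\e)$ with $k_\e>0$. The functions $U_\e$ and $v_\e$ have finite $C^{2,\alpha}$ norms on $\RR$ and $\overline\Sigma$, take their values in $(0,1)$, and have negative $x$-derivatives.}

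\medskip
\noindent The unknown of \cite{Di} is $1-v$, and its parameters $(d,D,\mu)$ are $(1,A,\sigma)$ if $\delta=1$, and $(1,A,1/\sigma)$ if $\delta=0$. By interpolation, $U_\e'$ and $\nabla v_\e$ tend to $0$ as $|x|\to\infty$. We extend $v_\e$ evenly across $\{y=-L\}$ to a solution in $\Sigma^*=\RR\times(-2L,0)$, so that the points of the bottom become interior points.

\subsection{Basic bounds}
In this subsection the index $\e$ is omitted, and $C$ denotes universal constants.

\begin{prop}\label{speed}
We have $k\leq5\max(1,A)$.
\end{prop}
\noindent{\sc Proof.} Let $W$ solve
$$
W'=-(1-2W)\sqrt{1+8F(W)}\quad\hbox{on }(-\infty,0],\qquad W(0)=0.
$$
Then $W'<0$ and $0\leq W<1/2$. Since $2F\leq1$ and $f(s)=0$ for $s\geq1/4$,
$$
W''=2\sqrt{1+8F(W)}\,W'+4(1-2W)^2f(W)\geq5W'+f(W).
$$
A translate of $W$ far to the left lies below $U$ and $v$ on its domain. Slide it to the right until it first touches one of them, and still call it $W$. As $U$ and $v$ are positive and tend to $1$ at $-\infty$, the contact occurs at a finite point where $W>0$.

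If $W$ touches $v$ in $\Sigma^*$, then $kW'+f(W)=\Delta v\geq W''$ there, so $k\leq5$. Otherwise the contact is on the road. If $v=W$ there, then $v_y\leq0$, and $U=v+\delta v_y$ equals $W$ too. If $U=W<v$, then $\delta=1$ and $v_y<0$. In either case $W$ touches $U$ at a point where $v_y\leq0$. Thus $0\geq AU''-kU'\geq(5A-k)W'$, and $k\leq5A$. \hfill$\square$

\begin{prop}\label{grad}
There is a universal $M$ such that $|\nabla v|$, $|U'|$, $|U''|\leq M$.
\end{prop}
\noindent{\sc Proof.} Let $N=\sup|\nabla v|$. As $U'<0$, we have $U''\leq\sigma N/A$. Hence $0\leq U(x)+tU'(x)+\sigma Nt^2/(2A)$ for all $t\in\RR$, which gives Glaeser's inequality
\begin{equation}\label{gl}
U'^2\leq CNU\leq CN.
\end{equation}
It is therefore enough to bound $N$, which we may assume large. Set
$$
P=|\nabla v|^2-2F(v),\quad\hbox{so that}\quad D^2v\,\nabla v=f(v)\nabla v+\tfrac12\nabla P.
$$
Squaring the last identity gives $|D^2v|^2\geq f^2+f\,\nabla v\cdot\nabla P/|\nabla v|^2$, whence
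$$
\Delta P-kP_x=2\bigl(|D^2v|^2-f^2\bigr)\geq\frac{2f\,\nabla v}{|\nabla v|^2}\cdot\nabla P\quad\hbox{in }\Sigma^*.
$$
The limits of $P$ as $x\to-\infty$ and $x\to+\infty$ are $-1$ and $0$, while $\sup P\geq N^2-1>0$. By the strong maximum principle, $P$ attains its maximum on the road. At that point,
$$
P_x=0,\qquad P_y\geq0,\qquad N^2-1\leq|\nabla v|^2\leq N^2.
$$
The equation for $v$ gives
$$
\tfrac12P_x=v_x(v_{xx}-f)+v_yv_{xy},\qquad\tfrac12P_y=v_xv_{xy}+v_y(kv_x-v_{xx}).
$$
The boundary condition determines one of $v_{xx}$, $v_{xy}$, and we use $P_x=0$ to eliminate the other.

\noindent{\bf Case $\delta=1$.} Here $|v_y|=|U-v|\leq1$, so $|v_x|\geq N/2$. As $v_{xy}=U'-v_x$,
$$
0\leq\tfrac12P_y=|\nabla v|^2\Bigl(\frac{U'}{v_x}-1\Bigr)+kv_xv_y+(v-U)f(v)\leq-N^2+CN^{3/2}.
$$

\noindent{\bf Case $\delta=0$.} Here $|v_x|=|U'|\leq C\sqrt N$, so $|v_y|\geq N/2$. Moreover, \eqref{gl} gives $f(U)U'^2\leq CN\,Uf(U)\leq CN$. As $Av_{xx}=\sigma v_y+kU'$,
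$$
0\leq\tfrac12P_y=-\frac{|\nabla v|^2}A\Bigl(\sigma+\frac{kU'}{v_y}\Bigr)+kU'v_y+\frac{f(U)U'^2}{v_y}\leq-\frac\sigma AN^2+CN^{3/2}.
$$
In both cases $N\leq C$. \hfill$\square$

\medskip
The remaining bounds are obtained by integration. Set
$$
\ell=L+\frac1\sigma,\qquad m(x)=\int_{-L}^0\bigl(1-v(x,y)\bigr)dy+\frac{1-U(x)}\sigma.
$$

\begin{prop}\label{int}
We have $\int_\Sigma f(v)=k\ell$. There are $k_0,\kappa>0$, independent of $\e$, such that $k\geq k_0$ and
\begin{equation}\label{decay}
m(x)\leq\ell e^{\kappa(x-\bar x)}\quad\hbox{for }x\leq\bar x,\quad\hbox{whenever }\min_yv(\bar x,y)\geq\e.
\end{equation}
\end{prop}
\noindent{\sc Proof.} On the road, $v_xv_y=\sigma^{-1}U'(AU''-kU')-\delta v_yv_{xy}$. Multiplying the equation for $v$ by $v_x$ and integrating, we thus find
$$
\frac L2=k\Bigl(\int_\Sigma v_x^2+\frac1\sigma\int_\RR U'^2\Bigr)\leq kM\Bigl(\int_\Sigma|v_x|+\frac1\sigma\int_\RR|U'|\Bigr)=kM\ell.
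$$
This gives $k_0$. Integrating the equation itself, we find
$$
\int_{(-\infty,x)\times(-L,0)}f(v)=km(x)-\int_{-L}^0|v_x(x,y)|dy-\frac A\sigma|U'(x)|.
$$
The first claim follows as $x\to+\infty$. For $x\leq\bar x$ the left side vanishes, so $km\leq\max(1,A)m'$, which gives \eqref{decay}. \hfill$\square$

\subsection{Convergence of the approximating sequence}
Normalise by $\min_yv_\e(0,y)=1/2$. Along a sequence $\e\to0$ we have $k_\e\to k>0$, $U_\e\to U$ in $C^1_{loc}(\RR)$, and $v_\e\to v$ locally uniformly in $\overline{\Sigma^*}$. The limits are nonincreasing in $x$ and obey the bounds of Proposition \ref{grad}. Moreover $\Delta v=kv_x$ in $\Sigma^*\cap\{v>0\}$.

By \eqref{decay} with $\bar x=0$ and the Lipschitz bound, $U$ and $v$ tend uniformly to $1$ as $x\to-\infty$. Also $\inf v=0$. Otherwise \eqref{decay} would hold in the limit for every $\bar x$, and would force $v\equiv1$, against the normalisation.

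\begin{lm}\label{min}
In every disc $B\Subset\Sigma^*$, the function $v$ minimises
$$
J(w,B)=\int_Be^{-kx}\bigl(|\nabla w|^2+\un_{\{w>0\}}\bigr)
$$
among all $w\in v+H^1_0(B)$.
\end{lm}
\noindent{\sc Proof.} Let $B'\Subset\Sigma^*$ be a larger concentric disc, and set
$$
J_\e(w)=\int_{B'}e^{-k_\e x}\bigl(|\nabla w|^2+2F_\e(w)\bigr).
$$
This functional has a minimiser $z$ in $v_\e+H^1_0(B')$. It solves the same equation as $v_\e$, and $0<z<1$ on $\overline{B'}$ by the maximum principle. The translates $v_\e(x-t,y)$ exceed $z$ on $\overline{B'}$ for large $t$, and exceed it strictly on $\partial B'$ for all $t>0$. By the strong maximum principle they cannot touch $z$ as $t$ decreases to $0$, so $z\leq v_\e$. Negative $t$ gives $z\geq v_\e$. Thus $v_\e$ minimises $J_\e$.

Now take $w\in v+H^1_0(B)$, extended by $v$, and $\eta\in C_c^\infty(B';[0,1])$ equal to $1$ on $B$. The function $w_\e=w+(1-\eta)(v_\e-v)$ is a competitor for $v_\e$. It equals $w$ in $B$, and $|\nabla w_\e|\leq M+o(1)$ outside $B$. By weak lower semicontinuity and Fatou's lemma,
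$$
J(v,B)\leq\liminf J_\e(v_\e)\leq\liminf J_\e(w_\e)\leq J(w,B)+O(|B'\setminus B|).
$$
Let $B'$ shrink to $B$. \hfill$\square$

\medskip
\noindent{\bf Theorem B.} {\it Let $v\geq0$ be Lipschitz in an open set $O\subset\RR^2$, and minimise $J$ in every disc $B\Subset O$. Then $O\cap\partial\{v>0\}$ is locally an analytic arc with $\{v>0\}$ on one side. The function $v$ is smooth up to this arc, and $|\nabla v|=1$ on it.}

\medskip
\noindent For $k=0$ this is due to Alt and Caffarelli \cite{AC}. For $k\neq0$, the weight varies by a factor $1+O(r)$ on discs of radius $r$, so $v$ is an almost minimiser of their functional. Its free boundary is then $C^{1,\alpha}$, with no singular points in the plane (\cite{DET}; \cite{DS}, Theorem 1.2). As usual, domain variations give $|\nabla v|=1$, and the hodograph transform gives analyticity \cite{KN}.

\begin{lm}\label{graph}
We have $\Sigma^*\cap\{v>0\}=\{x<\varphi(y)\}$, where $\varphi$ is analytic on $(-2L,0)$ and has a finite limit at $0$. Moreover, $v_x<0$ in this set and on the graph of $\varphi$.
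\end{lm}
\noindent{\sc Proof.} Let $\Gamma^*=\Sigma^*\cap\partial\{v>0\}$, and suppose first that it is empty. Then $\Delta v=kv_x$ in $\Sigma^*$. As $t\to+\infty$, $v(x+t,y)$ converges in $C^2_{loc}(\Sigma^*)$ to an affine function of $y$ that is even about $-L$, hence to the constant $\inf v=0$. In a disc of fixed radius far to the right, replacing $v$ by $(1-\eta)v$, with $\eta$ a cut-off function, then lowers $J$. This contradicts Lemma \ref{min}, so $\Gamma^*\neq\emptyset$.

The positivity set contains $\{x\leq0\}$ and is stable under translations to the left. It is thus connected, and $v_x<0$ there by the strong maximum principle. If $v_x$ vanished at a point of $\Gamma^*$, the tangent would be horizontal. Differentiating $|\nabla v|^2=1$ along $\Gamma^*$ would give $v_{xy}=0$ at that point, against the Hopf lemma for $v_x$. Hence $\Gamma^*$ is an analytic graph $x=\varphi(y)$ over the set $I$ of those $y\in(-2L,0)$ for which $v(\cdot,y)$ has a zero, and $I$ is open.

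In $\Sigma^*$, the distribution $\Delta v-kv_x$ is the length measure of $\Gamma^*$. It is also the limit of $f_\e(v_\e)$, so $\Gamma^*$ has length at most $2k\ell$ by Proposition \ref{int}. Therefore $\varphi$ has finite limits at the endpoints of each component of $I$. As $v$ is continuous, an endpoint in $(-2L,0)$ would belong to $I$. So $I=(-2L,0)$. \hfill$\square$

\medskip
Translate so that $\varphi(0)=0$. Then $v(x,0)=0$ for $x\geq0$, and $v=0$ for large $x$. Let $x_0\leq0$ be the smallest zero of $v(\cdot,0)$.

Near a point $(x,0)$ with $x<x_0$, and for small $\e$, the function $v_\e$ solves a linear equation with Dirichlet or Robin data $U_\e$ bounded in $C^{1,1}$. It is thus bounded in $C^{1,\alpha}$ up to the road, and in the limit
\begin{equation}\label{bc}
AU''-kU'=\sigma v_y,\qquad U=v+\delta v_y\qquad\hbox{for }x<x_0,\ y=0.
\end{equation}
By Schauder estimates and iteration, $v$ is smooth up to this half line.

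If $\delta=1$, the equation $AU''-kU'=\sigma(U-v)$ passes to the limit on the whole road. Since $U$ is bounded and $v(x,0)=0$ for $x\geq0$, it gives $U(+\infty)=0$. The strong maximum principle then gives
\begin{equation}\label{U01}
0<U<1\quad\hbox{on }\RR\qquad(\delta=1).
\end{equation}

\begin{lm}\label{road}
We have $x_0=0$.
\end{lm}
\noindent{\sc Proof.} If $x_0<0$, then $v$ is a positive solution of $\Delta v=kv_x$ in a lower half disc centred at $X_0=(x_0,0)$, and $v(X_0)=0$.

\noindent{\bf Case $\delta=0$.} The Dirichlet data $U$ are $C^{1,1}$, so $v$ is $C^1$ up to the road near $X_0$. By the Hopf lemma $v_y(X_0)<0$. As $U(x_0)=U'(x_0)=0$, \eqref{bc} gives $U''<0$, and then $U<0$, just to the left of $x_0$. This is absurd.

\noindent{\bf Case $\delta=1$.} Take polar coordinates $(r,\alpha)$ at $X_0$, with $\alpha$ measured from the half line $\{x<x_0,\ y=0\}$ into the field. In the sector $\{r<r_0,\ 0<\alpha<3\pi/4\}$, consider
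$$
w=e^{-kx/2}v,\qquad h=r^{5/6}\cos(2\alpha/3).
$$
For small $r_0$ we have $\Delta w=k^2w/4$ and $\Delta h=h/(4r^2)\geq k^2h/4$. On the side $\alpha=0$ we have $h_y=0<w_y$, by \eqref{bc} and \eqref{U01}. On the other side $h=0$. On the arc $r=r_0$ we have $w\geq th$ for some $t>0$. So $w-th$ has no negative minimum, and $w\geq th$ in the sector. This is impossible, because $w$ is Lipschitz and $w(X_0)=0$. \hfill$\square$

\medskip
\noindent{\sc Proof of Theorems \ref{t1} and \ref{t3}.} Everything has been shown except two small points. First, if $\delta=0$, the equation on the road holds for $x>0$, because $v$ vanishes near $(x,0)$. Second, $U'<0$ for $x<0$. Indeed, at a zero of $U'$ we would have $U''=0\geq U'''$. Differentiating \eqref{bc} would give $v_{xy}\leq0$ and $v_x=-\delta v_{xy}\geq0$ there, against the Hopf lemma for $v_x$. \hfill$\square$

\section{The free boundary near $(0,0)$}
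From now on we use only the equations and the conclusions of Theorems \ref{t1} and \ref{t3}. Let $\varphi$ be continuous on $[-L,0]$ and smooth on $[-L,0)$, with $\varphi(0)=0$. Set
$$
\Omega=\Sigma\cap\{x<\varphi(y)\},\qquad\Gamma=\Sigma\cap\{x=\varphi(y)\},\qquad R=(-\infty,0)\times\{0\}.
$$
We write $B_r=B_r(0)$ and $B_r^-(X)=B_r(X)\cap\{y<0\}$. Constants may now depend on the solution.

\subsection{A 2D regularity result}
\begin{thm}\label{corner}
Let $v\in C^\infty(\overline\Omega\setminus\{0\})$ have bounded gradient, and satisfy
$$
\Delta v=kv_x,\quad v_x<0\quad\hbox{in }\Omega,\qquad v=0,\quad|\nabla v|=1\quad\hbox{on }\Gamma.
$$
Assume that one of $v_x$, $v_y$ is Lipschitz on $R$. Then $\nabla v(X)$ converges to a unit vector as $X\to0$ in $\overline\Omega$.
\end{thm}
Set $a=-v_x\geq0$ and $b=v_y$. The main point is the following estimate.

\begin{lm}\label{H2}
The quantity $E(r)=\|D^2v\|_{L^2(\Omega\cap B_r)}$ is finite, and so tends to $0$ with $r$.
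\end{lm}
\noindent{\sc Proof.} Choose $\Theta\in C^\infty(\RR^2)$ such that $\Theta(\cos t,\sin t)=t$ for $|t|\leq\pi/2$. Consider the $1$-form
$$
\omega=a\,db-b\,da-d\bigl(\Theta(a,b)\bigr).
$$
It satisfies $|\omega|\leq C|D^2v|$ and
$$
d\omega=2\,da\wedge db=\bigl(|D^2v|^2-(\Delta v)^2\bigr)\,dx\wedge dy.
$$
Its restriction to $\Gamma$ vanishes, because $(a,b)$ stays there on the right half of the unit circle. Moreover,
$$
\omega=2a\,db-d(ab+\Theta)=-2b\,da+d(ab-\Theta).
$$
As $a$ or $b$ is Lipschitz on $R$, the restriction of $\omega$ to $R$ has the form $g_1\,dx+dg_2$, with $g_1$ and $g_2$ bounded.

For small $s$, let $\eta$ be a radial cut-off function, equal to $1$ on $B_{L/4}\setminus B_{2s}$ and supported in $B_{L/2}\setminus B_s$. Since the dimension is two, we can keep $\int|\nabla\eta|^2$ and $\int_R|\eta_x|$ bounded as $s\to0$. An integration by parts along $R$ then gives $|\int_R\eta^2\omega|\leq C$. The support of $\eta$ meets $\partial\Omega$ only where it is smooth, and $\Delta v$ is bounded. So Stokes' formula yields
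$$
\int_\Omega\eta^2|D^2v|^2\leq C+2\int_\Omega\eta|\nabla\eta||\omega|\leq C+C\Bigl(\int_\Omega\eta^2|D^2v|^2\Bigr)^{1/2}.
$$
Let $s\to0$. \hfill$\square$

\medskip
The Courant--Lebesgue argument now links the road to the free boundary.

\begin{lm}\label{CL}
Let $X=(x,0)$ with $x\leq0$, and let $\rho\in(0,L/2)$ satisfy $\rho\geq\dist(X,\Gamma)$. For some $r\in(\rho,2\rho)$, there is an arc of $\partial B_r(X)$, joining $(x-r,0)$ to $\Gamma$ inside $\Omega$, on which $\osc\nabla v\leq CE(|x|+2\rho)$.
\end{lm}
\noindent{\sc Proof.} By the Cauchy--Schwarz inequality,
$$
\int_\rho^{2\rho}\Bigl(\int_{\Omega\cap\partial B_r(X)}|D^2v|\Bigr)dr\leq C\rho\,E(|x|+2\rho).
$$
Choose $r$ such that the inner integral is at most its average. The curve $\Gamma$ has points inside and outside $B_r(X)$, so it meets the open lower half circle. Follow this half circle from $(x-r,0)$ to its first point on $\Gamma$. \hfill$\square$

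\begin{lm}\label{onroad}
As $x\to0^-$, $\nabla v(x,0)$ converges to a unit vector $\mathbf e$.
\end{lm}
\noindent{\sc Proof.} Let $X=(x,0)\in R$ be close to $0$, and let $\rho=\dist(X,\Gamma)\leq|x|$. The half disc $B^-_\rho(X)$ lies in $\Omega$, and so do its translates to the left. We claim that, for $X'\in[x-2\rho,x]\times\{0\}$,
\begin{equation}\label{osc}
\osc_{B^-_{\rho/2}(X')}\nabla v\leq C\rho^{1/2}\|D^2v\|_{L^4(B^-_{\rho/2}(X'))}\leq C\bigl(E(4|x|)+\rho\bigr).
\end{equation}
The first inequality is Morrey's. For the second, let $p$ be the component of $\nabla v$ that is Lipschitz on $R$, and set $h=p-p(\cdot,0)$. Then $h=0$ on $R$, and $\Delta h=\partial_xg$ with $g=kp-p_x(\cdot,0)$ bounded. Extend $h$ and $g$ oddly in $y$. The interior $W^{1,4}$ estimate for the Laplacian gives
$$
\rho^{1/2}\|\nabla h\|_{L^4(B_{\rho/2}(X'))}\leq C\bigl(\|\nabla h\|_{L^2(B_\rho(X'))}+\rho\|g\|_\infty\bigr).
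$$
Now $|\nabla h|\leq|D^2v|+C$. As $\Delta v$ is bounded, we also have $|D^2v|\leq C(|\nabla h|+1)$. This proves \eqref{osc}.

Travel from $X$ to $(x-r,0)$ along the road, and then to $\Gamma$ along the arc of Lemma \ref{CL}. Since $|\nabla v|=1$ at the end of this path,
$$
\bigl|\,|\nabla v(x,0)|-1\bigr|\leq C\bigl(E(4|x|)+|x|\bigr)\to0\quad\hbox{as }x\to0^-.
$$
The Lipschitz component of $\nabla v(x,0)$ has a limit. Hence so does the square of the other component, and, by continuity on $R$, that component itself. \hfill$\square$

\medskip
\noindent{\sc Proof of Theorem \ref{corner}.} Near the origin, $\nabla v$ does not vanish on $\overline\Omega\setminus\{0\}$. Write
$$
a+ib=e^{\tau+i\theta},\qquad\mathbf e=(-\cos\theta_0,\sin\theta_0),\qquad\theta,\theta_0\in[-\pi/2,\pi/2].
$$
The equation for $v$ reads $(\partial_x+i\partial_y)(a+ib)=ka$, that is,
\begin{equation}\label{CRs}
\tau_x-\theta_y=k\cos^2\theta,\qquad\tau_y+\theta_x=-k\cos\theta\sin\theta.
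\end{equation}
Eliminating $\tau$, we obtain
\begin{equation}\label{th}
\Delta\theta+k\cos(2\theta)\,\theta_x-k\sin(2\theta)\,\theta_y=0\quad\hbox{in }\Omega.
\end{equation}
On $\Gamma$ we have $\tau=0$, and the outer normal is $\nu=-\nabla v=(\cos\theta,-\sin\theta)$. So \eqref{CRs} gives
\begin{equation}\label{neu}
\partial_\nu\theta=-(\sin\theta,\cos\theta)\cdot\nabla\tau=0\quad\hbox{on }\Gamma.
\end{equation}

Lemma \ref{CL}, with $X=0$, provides arcs $\mathcal C_n\subset\partial B_{r_n}$, with $r_n\downarrow0$, that join $R$ to $\Gamma$ and on which the oscillation of $\nabla v$ tends to $0$. For $j>n$, let $Q_{nj}$ be the part of $\Omega$ between $\mathcal C_n$ and $\mathcal C_j$. Its four sides are $\mathcal C_n$, $\mathcal C_j$, a segment of $R$ and an arc of $\Gamma$.

Fix $\e>0$. By Lemma \ref{onroad}, there is $n$ such that, for all $j>n$,
$$
|\theta-\theta_0|\leq\e\quad\hbox{and}\quad|\nabla v-\mathbf e|\leq\e
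$$
on the first three sides. By \eqref{th}, \eqref{neu}, the maximum principle and the Hopf lemma, the first inequality holds on the fourth side too. So does the second, because $|\nabla v|=1$ there. Every directional derivative $p$ of $v$ solves $\Delta p=kp_x$, so the maximum principle gives $|\nabla v-\mathbf e|\leq\e$ in $\overline{Q_{nj}}$.

Let $j\to\infty$. As $\varphi$ is continuous, the part of $\Omega$ cut off by $\mathcal C_j$ shrinks to the origin. Hence $|\nabla v-\mathbf e|\leq\e$ in the whole part cut off by $\mathcal C_n$, which contains $\Omega\cap B_s$ for some $s>0$. \hfill$\square$

\subsection{Analysis of the free boundary}
\noindent{\sc Proof of Theorem \ref{t2}.} By \eqref{U01}, $\lambda=U(0)\in(0,1)$. On $R$, the function $v_y=U-v$ is Lipschitz, and it tends to $\lambda$ at the origin. As $v_x\leq0$, Theorem \ref{corner} gives
$$
\nabla v(X)\to\bigl(-\sqrt{1-\lambda^2},\lambda\bigr)\quad\hbox{as }X\to0\hbox{ in }\overline\Omega.
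$$
Thus $\varphi'=-v_y/v_x$ tends to $\lambda/\sqrt{1-\lambda^2}>0$ as $y\to0^-$. So $\varphi$ is invertible near $0$, and its inverse $\psi$ has the stated expansion. \hfill$\square$

\medskip
\noindent{\sc Proof of Theorem \ref{t4}.} This time $v_x=U'$ is Lipschitz on $R$, and $U(0)=U'(0)=0$. By Theorem \ref{corner}, $\nabla v$ tends to $(0,\pm1)$ at the origin. By \eqref{bc}, $U''(x)\to\pm\sigma/A=\pm1/(\mu D)$ as $x\to0^-$. Since $U\geq0$, the sign is $+$, and
$$
U(x)=\frac{x^2}{2\mu D}+o(x^2).
$$
Near the origin we now have $\varphi'=-v_y/v_x>0$. So $\Gamma$ is there the graph of $\psi=\varphi^{-1}$, and $\Omega$ lies above it. Finally,
$$
U(x)=\int_{\psi(x)}^0v_y(x,y)\,dy=-\bigl(1+o(1)\bigr)\psi(x),
$$
which is the result. \hfill$\square$

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AC} {\sc H.W. Alt, L.A. Caffarelli}, {\it Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. {\bf 325} (1981), 105--144.
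\bibitem{BCN} {\sc H. Berestycki, L.A. Caffarelli, L. Nirenberg}, {\it Uniform estimates for regularization of free boundary problems}, in Analysis and Partial Differential Equations, Dekker, New York, 1990, 567--619.
\bibitem{BRR} {\sc H. Berestycki, J.-M. Roquejoffre, L. Rossi}, {\it The influence of a line with fast diffusion on Fisher-KPP propagation}, J. Math. Biol. {\bf 66} (2013), 743--766.
\bibitem{BZ} {\sc G. Birkhoff, E.H. Zarantonello}, {\it Jets, Wakes, and Cavities}, Academic Press, New York, 1957.
\bibitem{CR} {\sc L.A. Caffarelli, J.-M. Roquejoffre}, {\it The leading edge of a free boundary interacting with a line of fast diffusion}, Algebra i Analiz {\bf 32} (2020), no. 3, 149--179; arXiv:1903.05867.
\bibitem{CR2} {\sc L.A. Caffarelli, J.-M. Roquejoffre}, {\it The shape of a free boundary driven by a line of fast diffusion}, Mathematics in Engineering {\bf 3} (2021), 1--25.
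\bibitem{CRT} {\sc L.A. Caffarelli, J.-M. Roquejoffre, I. Tomasetti}, {\it Interaction of a free boundary with a diffusion on a plane: analogy with the obstacle problem}, arXiv:2211.15099.
\bibitem{CS} {\sc H. Chang-Lara, O. Savin}, {\it Boundary regularity for the free boundary in the one-phase problem}, arXiv:1709.03371.
\bibitem{ACC} {\sc A.-C. Coulon Chalmin}, {\it Fast propagation in reaction-diffusion equations with fractional diffusion}, PhD thesis, Toulouse, 2014.
\bibitem{Co} {\sc R. Courant}, {\it Dirichlet's Principle, Conformal Mapping, and Minimal Surfaces}, Interscience, New York, 1950.
\bibitem{DET} {\sc G. David, M. Engelstein, T. Toro}, {\it Free boundary regularity for almost-minimizers}, Adv. Math. {\bf 350} (2019), 1109--1192.
\bibitem{DS} {\sc D. De Silva, O. Savin}, {\it Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations {\bf 45} (2020), 913--930; arXiv:1901.02007.
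\bibitem{Di} {\sc L. Dietrich}, {\it Existence of travelling waves for a reaction-diffusion system with a line of fast diffusion}, Appl. Math. Res. Express (2015), no. 2, 204--252; arXiv:1410.4736.
\bibitem{FTV} {\sc L. Ferreri, G. Tortone, B. Velichkov}, {\it A capillarity one-phase Bernoulli free boundary problem}, arXiv:2310.14309.
\bibitem{KN} {\sc D. Kinderlehrer, L. Nirenberg}, {\it Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa {\bf 4} (1977), 373--391.
\bibitem{LZ} {\sc Z. Long, J. Zhou}, {\it Global rigidity and the Hessian energy identity for the one-phase Bernoulli problem}, arXiv:2611.22799.
\bibitem{Mo} {\sc L. Modica}, {\it A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. {\bf 38} (1985), 679--684.
\end{thebibliography}
}
\end{document}
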